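\documentclass{article}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newenvironment{pf}{\begin{trivlist}\item[\hskip\labelsep
{\it Proof.}]}{\end{trivlist}}
\newcommand{\qed}{\hbox to 0pt{}\nobreak\hfill\rule{2mm}{2mm}}

\newcommand{\cP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\UP}{\mathsf{UP}}
\newcommand{\BQP}{\mathsf{BQP}}
\newcommand{\PEq}{\mathsf{PEq}}
\newcommand{\Ker}{\mathsf{Ker}}
\newcommand{\CF}{\mathsf{CF}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{From finitary reductions to complete invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
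\maketitle

\begin{abstract}
Every polynomial-time equivalence relation has a polynomial-time finitary
reduction to equality, in the sense of Miller and Ng. We study when this
can be improved to a full reduction, that is, to a complete invariant.
We show that a relation given by shallow decision trees, which is an
equivalence relation under every oracle, always has a complete invariant
given by shallow decision trees. This yields an oracle relative to which
all polynomial-time equivalence relations have polynomial-time complete
invariants, although some have no polynomial-time canonical form and the
polynomial hierarchy is infinite, and so answers a question of Fortnow
and Grochow. We also answer their question on canonical forms: every
relation with a polynomial-time complete invariant has a polynomial-time
canonical form if and only if $\cP=\NP$.
\end{abstract}

\section{Introduction}
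\label{sec:intro}

There are several things one might mean by solving an equivalence problem.
The least of them is an algorithm which decides whether two given objects
are equivalent. It is better to have an algorithm which looks at one
object alone and gives it a label, with two objects receiving the same
label exactly when they are equivalent. It is better still if that label
is a member of the equivalence class. For computable relations on $\omega$
these demands coincide, since one may search for the least member of the
class. In polynomial time that search is unavailable, and three classes of
relations arise.

\begin{defn}
\label{defn:classes}
Let $E$ be an equivalence relation on the binary strings. A
\emph{complete invariant} for $E$ is a function $f$ such that
$$\forall x,y~~[x~E~y\iff f(x)=f(y)].$$
It is a \emph{canonical form} if also $f(x)~E~x$ for all $x$.
We write $\PEq$ for the class of equivalence relations decidable in
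polynomial time, $\Ker$ for the class of those with a polynomial-time
complete invariant, and $\CF$ for the class of those with a polynomial-time
canonical form. A subscript $p$ restricts a class to the
\emph{polynomially bounded} relations, those for which some polynomial $q$
satisfies $|x|\leq q(|y|)$ whenever $x~E~y$.
\end{defn}

Clearly $\CF\subseteq\Ker\subseteq\PEq$. Blass and Gurevich asked in
\cite{BG84a,BG84b} whether these inclusions are proper, and showed that
each is proper relative to some oracle. Fortnow and Grochow returned to the
problem in \cite{FG11}, from which our notation comes. They proved that
$\Ker=\PEq$ implies $\UP\subseteq\BQP$, and that $\CF=\Ker$ implies
$\NP=\UP$ and collapses the polynomial hierarchy. They also built an oracle
relative to which $\cP\neq\NP$ and $\CF_p=\Ker_p$. Among the questions they
left are the following, which to our knowledge have remained open.
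\begin{enumerate}
\item Is there an oracle relative to which $\CF\neq\Ker=\PEq$?
\item Does $\Ker=\PEq$ collapse the polynomial hierarchy?
\item Does $\CF=\Ker$ imply $\cP=\NP$? Or is there an oracle relative to
which $\cP\neq\NP$ and yet $\CF=\Ker$, or even $\CF=\PEq$?
\end{enumerate}

Our problem has a parallel in computability theory. Miller and Ng \cite{MN16}
weakened the notion of a reduction between equivalence relations by letting
it treat each finite tuple of points separately, and showed that these
\emph{finitary} reductions can exist when no full reduction does. Their idea
is to solve a reduction problem on finitely many points at a time, and to
isolate the combination of these solutions as a separate problem. Now a
complete invariant is just a reduction to equality, and $\PEq$ consists of
the relations which are finitarily reducible to equality in polynomial time.
So the question whether $\Ker=\PEq$ asks whether, in this setting, the
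finite solutions can always be combined.

We show that they can, at polynomial cost, when cost is measured by oracle
queries and the relation is an equivalence relation under every oracle
(Theorem \ref{thm:invariant}). From this we obtain our main result, Theorem
\ref{thm:oracle}: relative to some oracle, $\CF\neq\Ker=\PEq$ and the
polynomial hierarchy is infinite. This answers the first question. It also
shows that the second has no relativizing proof of a positive answer; we do
not settle the unrelativized version of that question. The third is
answered outright by Theorem \ref{thm:CF}, which says that $\CF=\Ker$ if and
only if $\cP=\NP$. That proof is a short padding argument using relations
which are not polynomially bounded. We therefore treat the bounded case
too, and find that it behaves differently: by Theorem \ref{thm:bounded},
$\CF_p=\PEq_p$ and $\cP\neq\NP$ hold together relative to some oracle.

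The closest earlier result is the theorem, due independently to Blum and
Impagliazzo \cite{BI87}, Hartmanis and Hemachandra \cite{HH90}, and Tardos
\cite{T89}, that a function with short certificates has a shallow decision
tree. We use a variant of their argument, and their way of passing from
trees to oracles. Their theorem starts from a given function, however, and
our difficulty is to find one: the least member of a class may require
exponentially many queries. Several other tools are borrowed as well.
Our notion of rank is based on Nisan's block sensitivity \cite{N91}, and
the use of a bounded rank to force stability recalls \cite{BLM20}.
We replace families of disjoint sets by spread distributions, as in work on
sunflowers \cite{ALWZ21}, and use the familiar device of maximizing entropy
to make an optimum stable. Correlated sampling is taken from
\cite{KT02,H09}, and the reduction to few samples from \cite{New91}.

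Section \ref{sec:background} defines finitary reductions in polynomial time,
proves the two results on canonical forms, and sets up the decision tree
problem. In Section \ref{sec:lists} we introduce list reductions, which lie
between finitary and full reductions, and show that they always exist.
Section \ref{sec:further} turns them into complete invariants and builds the
oracle.

\section{Background in Polynomial-Time Reducibility}
\label{sec:background}

This section has two aims. One is to dispose of canonical forms, for which
short arguments suffice. The other is to show, through an example, why
complete invariants call for something more. We begin with the
polynomial-time version of the definition from \cite{MN16}.

\begin{defn}
\label{defn:finitary}
A \emph{finitary reduction} from $E$ to $F$ is a function which maps each
finite tuple $(x_0,\ldots,x_{m-1})$ to a tuple $(y_0,\ldots,y_{m-1})$ such
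that $x_i~E~x_j\iff y_i~F~y_j$ for all $i,j<m$.
\end{defn}

\begin{prop}
\label{prop:finitary}
An equivalence relation $E$ lies in $\PEq$ if and only if it has a
polynomial-time finitary reduction to equality.
\end{prop}
\begin{pf}
If $E\in\PEq$, let $y_i=x_j$ for the least $j\leq i$ with $x_j~E~x_i$.
For the converse, apply the reduction to pairs.
\qed\end{pf}

\subsection{Canonical forms}

A canonical form must take short values on any class which has a short
member. This alone is enough to answer the third question.

\begin{thm}
\label{thm:CF}
The statements $\CF=\Ker$, $\CF=\PEq$, and $\cP=\NP$ are equivalent, and
the same holds relative to every oracle.
\end{thm}
\begin{pf}
If $\cP=\NP$, then for $E\in\PEq$ the length-lexicographically least member
of a class can be found by binary search. So $\CF=\PEq$, and hence
$\CF=\Ker$.

Now assume $\CF=\Ker$. Fix $L\in\NP$, with a verifier whose witnesses for
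$u$ have length $q(|u|)$. With $t\geq 1$ written in binary, define
$f(\la u,t,w\ra)=\la 0,u,t\ra$ if either $w=0^t$, or $w=1w'$ for a witness
$w'$ for $u$. On all other strings $x$, let $f(x)=\la 1,x\ra$. The relation
$f(x)=f(y)$ lies in $\Ker$, so it has a polynomial-time canonical form $g$.
Fix a nondecreasing polynomial $p$ with $|g(x)|\leq p(|x|)$.

For a sufficiently large constant $k$ and every $u$, the number
$t=(|u|+2)^k$ satisfies
$$t>p(|\la u,t,1w'\ra|)\qquad\text{whenever }|w'|=q(|u|),$$
because $t$ contributes only $O(k\log(|u|+2))$ bits to the triple. Let
$x=\la u,t,0^t\ra$. If $u\notin L$, then $x$ is alone in its class, so
$g(x)=x$. If $u$ has a witness $w'$, then $g(x)=g(\la u,t,1w'\ra)$ has
length less than $t$, so $g(x)\neq x$. Hence $L\in\cP$. The whole argument
relativizes.
\qed\end{pf}

For polynomially bounded relations the padding is unavailable, and
Proposition \ref{prop:finitary} shows why nothing relativizable can replace
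it. A deterministic machine which is given a table of canonical forms reads
only a small tuple of entries. We can therefore fill in those entries by the
finitary reduction, which reveals almost nothing.

\begin{thm}
\label{thm:bounded}
There is an oracle relative to which $\CF_p=\PEq_p$ and $\cP\neq\NP$.
\end{thm}
\begin{pf}
List all pairs $(M_i,p_i)$, where $p_i(n)\geq n+2$ is a nondecreasing
polynomial and $M_i$ is an oracle machine clocked to halt on $(x,y)$ within
$p_i(\max(|x|,|y|))$ steps. Call $x$ and $y$ \emph{$i$-near} if
$|x|\leq p_i(|y|)$ and $|y|\leq p_i(|x|)$. An \emph{entry} is a pair $(i,x)$,
and its \emph{level} is $\ell(i,x)=p_i(p_i(p_i(|x|)))^2$. Notice that
\begin{equation}
\label{eq:near}
\begin{array}{c}
\text{if $y$ and $x'$ are both $i$-near $x$, then}\\
\text{$M_i(x,y)$ runs for at most $\sqrt{\ell(i,x')}$ steps.}
\end{array}
\end{equation}
We define a set $G$ and functions $g_i$. The oracle is $G\oplus C$, where
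$C$ contains $\la i,x,t,0^{\ell(i,x)}\ra$ just if the $t$-th bit of a
self-delimiting code for $g_i(x)$ is $1$, and contains no other strings.

At each point of the construction, finitely many bits of $G$ and values
$g_i(x)$ have been defined. To \emph{answer} a query about an undefined bit
of $G$, set that bit to $0$. To answer a query about an undefined entry
$(i,x)$, go through the defined entries $(i,y)$ with $y$ $i$-near $x$. For
each, \emph{compare} the two entries by simulating $M_i(x,y)$, answering its
queries recursively. At the first acceptance, set $g_i(x)=g_i(y)$. If there
is none, set $g_i(x)=x$. By (\ref{eq:near}), the recursive calls concern
entries of level less than $\ell(i,x')$, for every $x'$ which is $i$-near
$x$. So the recursion terminates, and no such entry $(i,x')$ is defined in
the course of it.

At stage $k$ we defeat the $k$-th deterministic oracle machine $N_k$, which
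we may take to run in time $T=n^k+k$. Choose a large $n$, exceeding the
lengths of all strings on which $G$ is defined and the levels of all defined
entries. Simulate $N_k(0^n)$, answering queries as above. For $\ell\geq n$,
let $q(\ell)$ be the number of entries of level at least $\ell$ which are
defined when the simulation ends. Each was requested either by $N_k$ or by a
comparison running for at least $\ell$ steps. By (\ref{eq:near}), both
entries in such a comparison have level at least $\ell^2$. Each pair of
entries is compared at most once, in at most $T$ steps, so
$$q(\ell)\leq T+T\,q(\ell^2)^2.$$
For the same reason, at most $T+T\,q(n^2)^2$ strings of length $n$ have been
excluded from $G$. Since $q(\ell)=0$ for $\ell>T$, this number is bounded by
a polynomial in $n$ depending only on $k$. We take $n$ large enough that the
bound is less than $2^n$. If $N_k$ rejected, put one of the remaining strings
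of length $n$ into $G$. If it accepted, exclude them all. Finish the stage by
answering the $k$-th possible query, so that everything is eventually
defined.

The $\NP$ set $\{0^n: G\text{ has a member of length }n\}$ is now not in
$\cP$. Next let $E\in\PEq_p$ relative to our oracle, and choose $i$ such
that $M_i$ decides $E$ and equivalent strings are $i$-near. No answer is ever
changed, so all comparisons were correct. By induction on the order in which
entries were defined, $g_i(x)$ is the first member of the class of $x$ whose
entry was defined. Thus $g_i$ is a canonical form for $E$, and it can be read
from $C$ in polynomial time.
\qed\end{pf}

\subsection{Decision trees}

The preceding argument depends on $N_k$ being deterministic. A machine with
quantifiers can survey the entire table, and in order to defeat such machines
we need a table each of whose entries depends on few bits of the oracle.
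This leads to a finite problem.

Let $I$ be a finite set of Boolean variables. An \emph{oracle} is now an
element $z$ of $\{0,1\}^I$. For a partial assignment $\sigma$, we write
$z[\sigma]$ for the oracle which agrees with $\sigma$ on $\dom\sigma$ and
with $z$ elsewhere. The \emph{size} of $\sigma$ is $|\dom\sigma|$, and two
partial assignments are \emph{compatible} if some oracle extends both. We
identify a leaf of a decision tree with the partial assignment leading to it.

\begin{defn}
\label{defn:system}
A \emph{system of order $n\geq 2$} consists of nonempty sets $X$ of points
and $I$ of variables, each of size at most $2^n$, together with decision
trees $T_{xy}$ of depth at most $n$, for $x,y\in X$, such that
$$E_z=\{(x,y): T_{xy}\text{ accepts }z\}$$
is an equivalence relation for every oracle $z$. A \emph{complete invariant}
for the system is a family of decision trees $F_x$, for $x\in X$, such that
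$x~E_z~y\iff F_x(z)=F_y(z)$ for all $x$, $y$, and $z$.
\end{defn}

For a first example, let $I=X$, and let $x~E_z~y$ hold when $x=y$ or
$z(x)=z(y)=1$. A point $x$ with $z(x)=1$ cannot find another member of its
class without a long search. Still there is an obvious invariant: output a
fixed new label if $z(x)=1$, and output $x$ otherwise. That label can be
described without mentioning any actual member of the class. Fix a tuple of
several points $y$. The label then stands for the class which most of these
$y$ \emph{would} join if $z(y)$ were set to $1$. Tuples of this sort will
serve as our substitute for representatives in every system.

We will twice need the following variant of the argument from
\cite{BI87,HH90,T89}.

\begin{lemma}
\label{lemma:decode}
Let $\mathcal L$ be a finite family of pairs $(\lambda,v)$, where $\lambda$
is a partial assignment of size at most $D$ and $v$ lies in a fixed metric
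space. Suppose that $v$ and $v'$ are within $\delta$ whenever
$(\lambda,v),(\lambda',v')\in\mathcal L$ and $\lambda$ and $\lambda'$ are
compatible. Then there is a decision tree of depth at most $(2D+1)D$, whose
outputs are values from $\mathcal L$ or a default $\bot$, such that whenever
$(\lambda,v)\in\mathcal L$ and $\lambda\subseteq z$, its output on $z$ is
within $3\delta$ of $v$.
\end{lemma}
\begin{pf}
In each of $2D+1$ rounds, pick a member of $\mathcal L$ consistent with the
answers received so far, and query all of its variables. Then output a picked
value which is within $2\delta$ of the values picked in at least $D+1$
rounds. If any step is impossible, output $\bot$.

Suppose $(\lambda,v)\in\mathcal L$ and $\lambda\subseteq z$. Then a pick is
always possible. A pick which is incompatible with $\lambda$ disagrees with
it on a variable not yet queried, and that variable is queried in this round.
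This happens in at most $D$ rounds, so in at least $D+1$ rounds the picked
value is within $\delta$ of $v$. Any of these values qualifies as the output.
Conversely, any value which qualifies is within $2\delta$ of one of them.
\qed\end{pf}

\section{Introducing List Reductions}
\label{sec:lists}

The finitary reduction in Proposition \ref{prop:finitary} looks at the whole
tuple before it labels any point. Our first step is to remove this
dependence, at the price of allowing each point several attempts.

\begin{defn}
\label{defn:list}
A \emph{list reduction of length $K$} for a system is a family of decision
trees, one for each $x\in X$, the tree for $x$ producing on oracle $z$ a
sequence $g_0(x,z),\ldots,g_{K-1}(x,z)$, such that:
\begin{itemize}
\item if $g_k(x,z)=g_k(y,z)$ for some $k$, then $x~E_z~y$; and
\item if $x~E_z~y$, then $g_k(x,z)\neq g_k(y,z)$ for at most $K/100$ values
of $k$.
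\end{itemize}
\end{defn}

Thus, on any tuple with fewer than $100$ pairs of points, some $g_k$ is a
correct reduction to equality, although which $k$ it is will depend on the
tuple and the oracle. In what follows, $n^{O(1)}$ denotes a bound $n^c$ with
$c$ an absolute constant.

\begin{thm}
\label{thm:list}
Every system of order $n$ has a list reduction whose length, depth, and
number of output bits are all $n^{O(1)}$.
\end{thm}

The proof occupies the rest of this section, for which we fix a system of
order $n$. The basic module is the one in the example above: a point $y$,
together with a change to the oracle which brings $y$ into the class of $x$.
If $x~E_z~x'$, then a module for $x$ also works for $x'$, provided that it
leaves alone the $n$ variables read by $T_{xx'}$. So we look for a
distribution on modules which rarely touches any given variable. Among these
we want one of nearly maximal entropy, since it is then nearly unique.

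The obstacle is that whether a module works may depend on variables which
$x$ has not read. The remedy is to make those variables part of the module.
Each time this is really needed, the module acquires another block of
variables to which $T_{xy}$ is sensitive, and there can be at most $n$ such
blocks. By rewarding these blocks, we will arrange that the remedy does
essentially no harm. Set $b=n(n+2)$.

\begin{defn}
\label{defn:witness}
A \emph{name of rank $r\leq n$} is a tuple $a=(y;\sigma_1,\ldots,\sigma_r)$,
where $y\in X$ and the \emph{blocks} $\sigma_i$ are partial assignments of
size at most $b$ with pairwise disjoint domains. We write $\dom a$ for the
union of these domains, and $z[a]$ for $z[\sigma_1]\cdots[\sigma_r]$.

A \emph{witness} with name $a$ is a tuple $w=(a,e,\tau_1,\ldots,\tau_r)$,
where $e$ is a partial assignment of size at most $b$ with domain disjoint
from $\dom a$, and $\tau_i$ is a partial assignment with
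$\dom\tau_i=\dom\sigma_i$. Its \emph{support} is
$\supp w=\dom a\cup\dom e$. It is \emph{valid for $(x,z)$} if:
\begin{enumerate}
\item[(V1)] $T_{xy}$ accepts $z[a]$;
\item[(V2)] $T_{xy}$ accepts $z[a][e]$; and
\item[(V3)] $T_{xy}$ rejects $z[a][e][\tau_i]$, for each $i$ with
$1\leq i\leq r$.
\end{enumerate}
It is \emph{possible for $(x,\rho)$}, where $\rho$ is a partial assignment,
if it is valid for $(x,z)$ for some $z\supseteq\rho$.
\end{defn}

The \emph{trivial witness} for $x$ has $y=x$, $r=0$, and $e=\emptyset$. It
has empty support and is valid for $(x,z)$ for every $z$. There are at most
$2^{(n+2)b}$ partial assignments of size at most $b$, so the natural
logarithm of the number of names is at most $R=2n+b^2$. The next lemma is
the remedy described above.

\begin{lemma}
\label{lemma:repair}
Let $w$ be possible for $(x,\rho)$. Then there are a witness $w^+$ and a set
$N(w)$ of at most $b$ variables outside $\dom\rho$ such that:
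\begin{itemize}
\item $w^+$ is valid for $(x,z)$ for every $z\supseteq\rho$;
\item $\supp w^+\subseteq\supp w\cup N(w)$; and
\item the name of $w^+$ either equals that of $w$, or extends it by one block.
\end{itemize}
\end{lemma}
\begin{pf}
Write $w$ as in Definition \ref{defn:witness}. Fix $z'\supseteq\rho$ with $w$
valid for $(x,z')$, and let $u=z'[a][e]$. Let $C$ be the set of variables
which $T_{xy}$ queries on the oracles $u,u[\tau_1],\ldots,u[\tau_r]$. If
there is some $z''\supseteq\rho$ such that $T_{xy}$ rejects $z''[a]$, then
fix one, and add to $C$ the variables queried on $z''[a]$. In either case
$|C|\leq b$. Define
$$S=\{i\in C\setminus\dom a:~i\in\dom e\text{ or }i\notin\dom\rho\},
\qquad N(w)=S\setminus\dom\rho.$$
Every variable of $C$ outside $\dom a\cup S$ lies in
$\dom\rho\setminus\dom e$. Hence, for every $z\supseteq\rho$, the oracle
$z[a][u\res S]$ agrees with $u$ on $C$. So $T_{xy}$ accepts $z[a][u\res S]$,
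and rejects $z[a][u\res S][\tau_i]$ for each $i\leq r$.

If there was no $z''$, let $w^+=(a,u\res S,\tau_1,\ldots,\tau_r)$. We have
just checked (V2) and (V3), and (V1) is the assumption of this case.

Otherwise, let $a^+$ be $a$ with the additional block $u\res S$, and let
$$w^+=(a^+,\emptyset,\tau_1,\ldots,\tau_r,z''\res S).$$
We have checked (V1), (V2), and the first $r$ instances of (V3). The last
instance holds because $z[a^+][z''\res S]$ agrees with $z''[a]$ on $C$.
Finally, (V2) and (V3) force $T_{xy}$, on the oracle $z[a^+]$, to query a
variable in each of the $r+1$ disjoint blocks. So $r+1\leq n$, and $a^+$ is
indeed a name. In both cases the support is contained in
$\dom a\cup S\subseteq\supp w\cup N(w)$.
\qed\end{pf}

We now fix the parameters of the construction, all of which (or, for $\eta$,
the reciprocal) are $n^{O(1)}$:
$$m=n+1,\qquad \eta=(1600m)^{-2},\qquad A=\lceil\ln(2/\eta)\rceil,$$
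$$B=R+mA,\qquad \Lambda=2m^2B^2/\eta,\qquad J=\lceil 4\Lambda/\eta\rceil.$$
For a probability distribution $\mu$ on witnesses, let $\mu^\circ$ be the
induced distribution on names, let $r(\mu)$ be the expected rank, and let
$\eps(\mu)=\max_{i\in I}\mu\{w:i\in\supp w\}$. The \emph{score} of $\mu$ is
$$\Phi(\mu)=H(\mu^\circ)+A\,r(\mu)-\Lambda\,\eps(\mu),$$
where $H$ is entropy, taken with natural logarithms. Say that $\mu$ is valid
for $(x,z)$ if it is concentrated on witnesses valid for $(x,z)$, and let
$\Phi^*(x,z)$ be the greatest score of such a $\mu$. The trivial witness
shows that $\Phi^*(x,z)\geq 0$.

We record three facts, writing $\|\mu-\nu\|$ for total variation distance.
First, entropy is concave and $\eps$ is convex. Pinsker's inequality, applied
to each of $\mu^\circ$ and $\nu^\circ$ against their average, gives
\begin{equation}
\label{eq:concave}
\Phi\Bigl(\frac{\mu+\nu}{2}\Bigr)\geq\frac{\Phi(\mu)+\Phi(\nu)}{2}
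+\frac12\|\mu^\circ-\nu^\circ\|^2.
\end{equation}
Second, for the binary entropy function $h$, the maximum of $h(t)-At$ on
$[0,1]$ is $\ln(1+\exp(-A))$, so that
\begin{equation}
\label{eq:h}
h(t)\leq At+\eta/2.
\end{equation}
Third, since $H(\mu^\circ)\leq R$ and $r(\mu)\leq n$,
\begin{equation}
\label{eq:spread}
\Phi(\mu)\geq-1\quad\text{implies}\quad\eps(\mu)\leq B/\Lambda.
\end{equation}

Although $\Phi^*(x,z)$ may depend on all of $z$, a few queries suffice to
come close to it.

\begin{lemma}
\label{lemma:optimize}
For each $x$ there is a decision tree of depth at most $bJ^2$ which, on every
oracle $z$, outputs a distribution $\nu_{x,z}$ valid for $(x,z)$ with
$\Phi(\nu_{x,z})\geq\Phi^*(x,z)-\eta$.
\end{lemma}
\begin{pf}
The tree works in $J$ rounds. Let $\rho_j$ consist of the answers received
before round $j$. In that round, choose a distribution $\mu_j$ of greatest
score among those concentrated on witnesses possible for $(x,\rho_j)$. Apply
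Lemma \ref{lemma:repair} with $\rho=\rho_j$ to each such witness $w$,
obtaining $w^+$ and a set $N_j(w)$, and let $\nu_j$ be the image of $\mu_j$
under $w\mapsto w^+$. Query every variable $i$ with
$$\mu_j\{w:i\in N_j(w)\}>1/J.$$
There are at most $bJ$ of these. After the last round, output the average
$\nu$ of $\nu_1,\ldots,\nu_J$.

Since $z\supseteq\rho_j$, each $\nu_j$ is valid for $(x,z)$, and so is $\nu$.
Also, every witness valid for $(x,z)$ is possible for $(x,\rho_j)$, so
$\Phi(\mu_j)\geq\Phi^*(x,z)$.

Let $t_j$ be the $\mu_j$-probability that the name is extended. The old name
can be recovered from the new one, together with one bit saying whether it
was extended. Hence $H(\nu_j^\circ)\geq H(\mu_j^\circ)-h(t_j)$, while
$r(\nu_j)=r(\mu_j)+t_j$. By (\ref{eq:h}),
$$H(\nu_j^\circ)+A\,r(\nu_j)\geq H(\mu_j^\circ)+A\,r(\mu_j)-\eta/2.$$

Next fix a variable $i$. If $\mu_j\{w:i\in N_j(w)\}>1/J$, then $i$ is queried
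in round $j$, and so lies in no set $N_{j'}(w)$ with $j'>j$. This therefore
happens for at most one $j$, and the average over $j$ of
$\mu_j\{w:i\in N_j(w)\}$ is at most $2/J$. It follows that
$$\eps(\nu)\leq\frac1J\sum_{j}\eps(\mu_j)+\frac2J.$$
Combining these estimates with the concavity of entropy, we get
$$\Phi(\nu)\geq\frac1J\sum_j\Phi(\mu_j)-\frac{\eta}{2}-\frac{2\Lambda}{J}
\geq\Phi^*(x,z)-\eta,$$
as required.
\qed\end{pf}

Two equivalent points may read entirely different variables in this process.
Nevertheless they reach almost the same conclusion.

\begin{lemma}
\label{lemma:close}
If $x~E_z~x'$, then $\|\nu_{x,z}^\circ-\nu_{x',z}^\circ\|\leq 3\sqrt\eta$.
\end{lemma}
\begin{pf}
By symmetry we may assume $\Phi^*(x,z)\geq\Phi^*(x',z)$. Write
$\nu=\nu_{x,z}$ and $\nu'=\nu_{x',z}$, and let $Q$ be the set of variables
which $T_{xx'}$ queries on $z$.

Suppose $w$ is valid for $(x,z)$ and $\supp w$ misses $Q$. Each oracle
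mentioned in (V1)--(V3) then agrees with $z$ on $Q$, and so makes $x$ and
$x'$ equivalent. By transitivity, $T_{xy}$ and $T_{x'y}$ give the same answer
on that oracle. So $w$ is valid for $(x',z)$.

Form $\tilde\nu$ from $\nu$ by replacing every witness whose support meets
$Q$ by the trivial witness for $x'$. Then $\tilde\nu$ is valid for $(x',z)$.
By (\ref{eq:spread}), the total mass $t$ of the replaced witnesses is at most
$nB/\Lambda$, so $tB\leq\eta/2$. The replacement does not increase $\eps$. It
lowers the expected rank by at most $nt$, and the entropy of the name by at
most $h(t)+tR$. Using (\ref{eq:h}), we obtain
$$\Phi(\tilde\nu)\geq\Phi(\nu)-tB-\eta/2\geq\Phi^*(x',z)-2\eta.$$
The same lower bound holds for $\Phi(\nu')$, while the average of $\tilde\nu$
and $\nu'$ has score at most $\Phi^*(x',z)$. So (\ref{eq:concave}) gives
$\|\tilde\nu^\circ-(\nu')^\circ\|\leq 2\sqrt\eta$. Finally,
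$\|\nu^\circ-\tilde\nu^\circ\|\leq t\leq\sqrt\eta$.
\qed\end{pf}

A single name need not determine a class, since it might disturb the very
variables which separate two classes. A tuple of $m=n+1$ disjoint names
does determine one, and this completes the argument.

\begin{trivlist}\item[\hskip\labelsep{\it Proof of Theorem \ref{thm:list}.}]
A \emph{symbol} is either a point of $X$ or an $m$-tuple of names with
pairwise disjoint domains. A symbol is \emph{sound for $(x,z)$} if it is $x$
itself, or if it is a tuple all of whose names satisfy (V1) for $(x,z)$.

If one symbol is sound for both $(x,z)$ and $(x',z)$, then $x~E_z~x'$. This
is clear for a point. In a tuple, some name $a=(y;\ldots)$ has domain
disjoint from the at most $n$ variables which $T_{xx'}$ queries on $z$. Under
$z[a]$, both $x$ and $x'$ are equivalent to $y$. So $T_{xx'}$ accepts $z[a]$,
and therefore accepts $z$.

Define a distribution $q_{x,z}$ on symbols as follows. Draw $m$ names
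independently from $\nu_{x,z}^\circ$. Take the resulting tuple if their
domains are pairwise disjoint, and take $x$ otherwise. Every symbol of
positive probability is sound for $(x,z)$. The domain of a name has size at
most $nb\leq B$, so by (\ref{eq:spread}) the domains fail to be disjoint with
probability at most $m^2B^2/\Lambda=\eta/2$. By Lemma \ref{lemma:close},
$$x~E_z~x'\quad\text{implies}\quad
\|q_{x,z}-q_{x',z}\|\leq 3m\sqrt\eta+\eta/2\leq 1/400.$$

The distribution $q_{x,z}$ depends only on $x$ and on the leaf which $z$
reaches in the tree for $x$ from Lemma \ref{lemma:optimize}. So at most $2^L$
distributions $q$ occur, where $L=n+bJ^2$. We sample from all of them at
once. Take independent pairs $(s_t,\theta_t)$, for $t\in\omega$, each
consisting of a uniformly random symbol and an independent uniformly random
element of $[0,1]$. Let $s(q)=s_t$ for the least $t$ with $\theta_t<q(s_t)$.
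Then $s(q)$ has distribution $q$. Considering the first $t$ which is accepted
by $q$ or by $q'$, we see that
$$\Pr[s(q)\neq s(q')]\leq
1-\frac{\sum_s\min(q(s),q'(s))}{\sum_s\max(q(s),q'(s))}\leq 2\|q-q'\|.$$

Repeat this experiment independently $K=200^2L$ times, with results $s^k(q)$
for $k<K$. If $\|q-q'\|\leq 1/400$, then by Hoeffding's inequality the
probability that $s^k(q)\neq s^k(q')$ for more than $K/100$ values of $k$ is
at most $\exp(-2L)$. There are at most $4^L<\exp(2L)$ pairs $(q,q')$. So we
may fix an outcome for which this happens to no such pair, and for which
every $s^k(q)$ has positive $q$-probability. Then $g_k(x,z)=s^k(q_{x,z})$
defines a list reduction of depth at most $bJ^2$, and each symbol can be
written with $n^{O(1)}$ bits.
\qed\end{trivlist}

\section{Further Results on Complete Invariants}
\label{sec:further}

\subsection{From lists to invariants}
\label{subsec:cores}

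Equivalent points now hold lists which agree in most positions, and we need
them to agree on something exactly. No rule which only reads the list is
evidently able to do this, since a chain of small changes can lead from any
list to any other. However, Lemma \ref{lemma:decode} lets each item on a list
produce a list of its own, which is the same no matter who asks for it. The
label of a class will be a finite set of items which mostly appear on each
other's lists.

\begin{thm}
\label{thm:invariant}
Every system of order $n$ has a complete invariant whose depth and number of
output bits are $n^{O(1)}$.
\end{thm}
\begin{pf}
Take the list reduction from Theorem \ref{thm:list}, of length $K$ and depth
at most $D$. An \emph{item} is a pair consisting of a number $k<K$ and a
symbol. Let $v_x(z)=\{(k,g_k(x,z)):k<K\}$. On $K$-element sets of items we
use the metric $|v\setminus v'|$. Thus equivalent points have sets within
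$0.01K$ of each other, while inequivalent points have disjoint sets.

For an item $\alpha$, consider all pairs $(\lambda,v)$ such that $\lambda$ is
a leaf of the tree for some point, $v$ is the set produced there, and
$\alpha\in v$. If two such leaves are compatible, then under a common
extension their points share the item $\alpha$. Those points are then
equivalent, and so the two sets are within $0.01K$. Lemma \ref{lemma:decode}
now gives a tree of depth at most $(2D+1)D$ computing a set $c_z(\alpha)$,
either empty or of size $K$, such that for all $x$ and $z$,
\begin{equation}
\label{eq:decode}
\alpha\in v_x(z)\quad\text{implies}\quad
|c_z(\alpha)\setminus v_x(z)|=|v_x(z)\setminus c_z(\alpha)|\leq 0.03K.
\end{equation}

Call a set $S$ of at most $K$ items a \emph{core} for $z$ if:
\begin{enumerate}
\item[(C1)] $|c_z(\alpha)\cap S|\geq 0.8K$ for every $\alpha\in S$; and
\item[(C2)] every $\beta\in S$ lies in $c_z(\alpha)$ for at least $0.4K$ of
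the $\alpha\in S$.
\end{enumerate}
This definition mentions no point. Fix an ordering of the sets of items, and
let $F_x(z)$ be the least core for $z$ which meets $v=v_x(z)$. We verify in
turn that this exists, that it is a complete invariant, and that it can be
found with few queries.

For existence, let $S$ be the set of those $\beta\in v$ which lie in
$c_z(\alpha)$ for at least $K/2$ of the $\alpha\in v$. By (\ref{eq:decode}),
at most $0.03K^2$ pairs $(\alpha,\beta)\in v\times v$ have
$\beta\notin c_z(\alpha)$, so $|v\setminus S|\leq 0.06K$. Hence each
$\alpha\in S$ has $|c_z(\alpha)\cap S|\geq 0.91K$, and each $\beta\in S$ lies
in $c_z(\alpha)$ for at least $0.44K$ of the $\alpha\in S$. So $S$ is a core
meeting $v$.

Now let $S$ be any core meeting $v$, say at $\alpha$. By (C1) and
(\ref{eq:decode}),
\begin{equation}
\label{eq:overlap}
|S\cap v|\geq|S\cap c_z(\alpha)|-|c_z(\alpha)\setminus v|\geq 0.77K.
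\end{equation}
If $x~E_z~x'$, then $S$ therefore also meets $v_{x'}(z)$. So equivalent
points meet exactly the same cores, and $F_x(z)=F_{x'}(z)$. Conversely, if one
core meets both $v_x(z)$ and $v_{x'}(z)$, then each of these contains at
least $0.77K$ of its at most $K$ items. So the two sets intersect, and
$x~E_z~x'$.

Finally, a core $S$ meeting $v$ has $|S\setminus v|\leq 0.23K$, by
(\ref{eq:overlap}). By (C2), each of its items therefore lies in
$$W=\bigcup_{\alpha\in v}c_z(\alpha),$$
a set of size at most $K^2$. The tree $F_x$ computes $v$, then $c_z(\alpha)$
for each $\alpha\in v$, and then $c_z(\beta)$ for each $\beta\in W$. This
determines all the cores meeting $v$. The depth is at most
$D+(K+K^2)(2D+1)D$, and the output is a set of at most $K$ items.
\qed\end{pf}

\subsection{Inputs of different lengths}
\label{subsec:lengths}

A relation in $\PEq$ may make a short string equivalent to a very long one,
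and Theorem \ref{thm:CF} shows that this deserves care. The long string must
use the label of the short one, even when it cannot tell whether the short
one exists. For invariants, as opposed to canonical forms, this can be done.

\begin{lemma}
\label{lemma:extend}
Let $L$ be a complete invariant for a system on $X$, and let $F$ be a
complete invariant for its restriction to $Y\subseteq X$. Suppose that both
have depth at most $D\geq 1$, and that they have no output in common. Then
$F$ extends to a complete invariant on $X$ of depth at most $21D^2$, each of
whose outputs is an output of $F$ or of $L$.
\end{lemma}
\begin{pf}
For an output $\alpha$ of $L$, consider all pairs
$(\lambda\cup\lambda',\beta)$ such that, for some $y\in Y$, $\lambda$ is a
leaf of $L_y$ with output $\alpha$, and $\lambda'$ is a compatible leaf of
$F_y$ with output $\beta$. Any two of these pairs with compatible assignments
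have the same $\beta$, since under a common extension their points are
equivalent. Lemma \ref{lemma:decode}, with $\delta=0$ and the discrete
metric, gives a tree of depth at most $2D(4D+1)$ computing a value
$f_z(\alpha)$. Interchanging $L$ and $F$, we likewise get $g_z(\beta)$ for
each output $\beta$ of $F$. These satisfy
$$f_z(L_y(z))=F_y(z)\quad\text{and}\quad g_z(F_y(z))=L_y(z)
\qquad\text{for all }y\in Y\text{ and all }z.$$
Let $\pi_z(\alpha)=f_z(\alpha)$ if $f_z(\alpha)\neq\bot$ and
$g_z(f_z(\alpha))=\alpha$, and let $\pi_z(\alpha)=\alpha$ otherwise. Since
$L$ and $F$ have no output in common, $\pi_z$ is injective. So
$\pi_z(L_x(z))$ is a complete invariant on $X$, and it agrees with $F$ on
$Y$. It can be computed in depth $D+4D(4D+1)\leq 21D^2$.
\qed\end{pf}

\subsection{Distinguishing the two inclusions}
\label{subsec:oracle}

Oracles are now sets of strings again, and a \emph{condition} is a finite
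partial assignment to strings. We use the following form of the theorem of
Yao \cite{Y85} and H{\aa}stad \cite{H86}. The extra set $U$ is harmless
because their lower bounds apply to nonuniform circuits.

\begin{thm}[Yao, H{\aa}stad]
\label{thm:YH}
For each $k\geq 1$ there is a $\Sigma^p_{k+1}$ oracle machine $S_k$ with the
following property. For every set $U$, every condition $\pi$, and every
$\Sigma^p_k$ oracle machine $N$, there are a condition $\pi'\supseteq\pi$ and
an input on which $N^{U\oplus Z}$ and $S_k^Z$ disagree for all
$Z\supseteq\pi'$.
\end{thm}

Our oracle has two halves. One is built by finite extensions, and the other
stores the decision trees, so that we need not consider how hard they are to
construct.

\begin{thm}
\label{thm:oracle}
There is an oracle relative to which $\Ker=\PEq$, $\CF_p\neq\Ker_p$, and the
polynomial hierarchy is infinite. In particular, $\CF\neq\Ker=\PEq$ relative
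to this oracle.
\end{thm}
\begin{pf}
The oracle will be $U\oplus G$. List all pairs $(M_i,\pi_i)$, where $\pi_i$
is a condition and $M_i$ is an oracle machine clocked to halt on $(x,y)$
within $p_i(\max(|x|,|y|))$ steps, for a nondecreasing polynomial
$p_i(n)\geq n$. Let $n_j=21^{3^j}$, and let $X_j$ be the set of strings of
length at most $n_j$. Call $i$ \emph{good at $j$} if $M_i^{U\oplus Z}$
defines an equivalence relation on $X_j$ for every $Z\supseteq\pi_i$. This
depends only on the strings in $U$ of length at most $p_i(n_j)$.

\emph{The trees.} If $i$ is good at $j$, then it is good at all smaller $j$,
and $M_i$ defines a system on $X_j$ of order $p_i(n_j)+1$. Its variables are
the bits of $Z$ at strings of length at most $p_i(n_j)$, with those in
$\dom\pi_i$ treated as constants by the trees. Theorem \ref{thm:invariant}
gives a complete invariant $L^j$ for this system. We tag its outputs with
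$j$. Its depth and output length are then at most $n_j^a$, where $a\geq 1$
depends only on $i$.

Let $F^0=L^0$. For $j>0$, let $F^j$ be the extension of $F^{j-1}$ to $X_j$
which Lemma \ref{lemma:extend} produces from $L^j$, keeping the old trees on
$X_{j-1}$. By induction $F^j$ has depth at most $21n_j^{2a}$, because
$$21n_{j-1}^{2a}\leq n_{j-1}^{3a}=n_j^a$$
allows us to apply the lemma with $D=n_j^a$. For a string $x$, let $j(x)$ be
least with $x\in X_{j(x)}$. Let $F_{i,x}$ be the tree $F^{j(x)}_x$ if $i$ is
good at $j(x)$, and a trivial tree otherwise. Since
$n_{j(x)}\leq\max(21,|x|^3)$, for fixed $i$ the depth and output length of
$F_{i,x}$ are polynomial in $|x|$. We make all choices by a fixed rule, so
that $F_{i,x}$ depends only on the strings in $U$ of length at most
$\ell_i(x)=p_i(n_{j(x)})$.

\emph{The set $U$.} At the node of $F_{i,x}$ reached by a sequence $s$ of
answers there is an instruction, which is either a query or an output. Put
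$\la i,x,s,t,0^{\ell_i(x)}\ra$ into $U$ just if this node exists and the
$t$-th bit of a self-delimiting code for its instruction is $1$. No other
strings enter $U$. Each such tuple is longer than $\ell_i(x)$, so this
defines $U$ by recursion on length. If $i$ is good at every $j$ and
$Z\supseteq\pi_i$, then $x\mapsto F_{i,x}(Z)$ is a complete invariant for the
relation decided by $M_i^{U\oplus Z}$. It is computable in polynomial time
from $U\oplus Z$, by reading the instructions from $U$ and following them.

\emph{The set $G$.} We build $G$ by finite extensions, meeting three
countable families of requirements. In each case, let $\pi$ be the current
condition.

The first family has a requirement for each clocked machine $M$. Suppose
that, for some $Z\supseteq\pi$, the relation decided by $M^{U\oplus Z}$ is
not an equivalence relation. This is witnessed by at most three strings, and
we extend $\pi$ so as to preserve the computations on them. If there is no
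such $Z$, then the index $i$ of $(M,\pi)$ is good at every $j$. In either
case, if $M^{U\oplus G}$ decides an equivalence relation, then that relation
has a polynomial-time complete invariant. So $\Ker=\PEq$ relative to
$U\oplus G$.

The second family has a requirement for each $k$ and each $\Sigma^p_k$
machine $N$, which we meet by Theorem \ref{thm:YH}. This makes the polynomial
hierarchy infinite. Already $\CF\neq\Ker$ follows, by Theorem \ref{thm:CF}.

The third family gives the bounded separation, by a standard
diagonalization. Let $x~E~y$ hold when $x=y$, or when $|x|=|y|$ and both lie
in $G$. This relation is in $\Ker_p$ relative to $G$. Given a machine $N$
with polynomial time bound $T$, choose $n$ exceeding the lengths of the
strings in $\dom\pi$, with $2^n>2T(n)+1$. For $Y\subseteq\{0,1\}^n$, let
$Z_Y$ extend $\pi$ and contain, outside $\dom\pi$, exactly the strings in
$Y$. If $N^{U\oplus Z_{\{y\}}}(y)\neq y$ for some $y\in\{0,1\}^n$, let
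$Y=\{y\}$. Otherwise, since each of these $2^n$ computations makes at most
$T(n)$ queries, there are $y\neq y'$ such that neither computation queries
the other string. Then let $Y=\{y,y'\}$, so that $N$ fixes two distinct
equivalent strings. Extend $\pi$ to agree with $Z_Y$ on all strings of length
at most $\max(n,T(n))$. In both cases $N^{U\oplus G}$ is not a canonical form
for $E$.
\qed\end{pf}

This completes the relativized picture for the two inclusions.

\begin{cor}
\label{cor:patterns}
Relative to any oracle, exactly one of
$$\CF=\Ker=\PEq,\qquad\CF\neq\Ker=\PEq,\qquad\CF\neq\Ker\neq\PEq$$
holds, and each of the three holds relative to some oracle.
\end{cor}
\begin{pf}
Theorem \ref{thm:CF} excludes $\CF=\Ker\neq\PEq$. The first case holds
relative to any oracle with $\cP=\NP$, such as the one in \cite{BGS75}. The
second is Theorem \ref{thm:oracle}. The third holds relative to any oracle
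with $\Ker\neq\PEq$, and these exist by \cite{BG84a,FG11}.
\qed\end{pf}

\section{Questions}
\label{sec:questions}

Whether $\Ker=\PEq$ holds without an oracle remains open, and a negative
answer would imply $\cP\neq\NP$. Theorem \ref{thm:oracle} limits the
consequences which relativizing methods can draw from the equality, but it
leaves room to improve the inclusion $\UP\subseteq\BQP$ from \cite{FG11}.
Does $\Ker=\PEq$ imply $\cP=\UP$? It would also be good to know what happens
relative to a random oracle, where a machine need only define an equivalence
relation on a set of oracles of positive measure.

The finite problem raises questions of its own. We have made no attempt to
control the exponent in Theorem \ref{thm:invariant}. What is its best value,
and must the depth of the invariant depend on the number of points at all?
Finally, equality is only the simplest target for a reduction. Given two
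systems, one of which has a finitary reduction to the other by shallow
decision trees, when is there a full reduction by shallow decision trees?
The examples of Miller and Ng show that the corresponding implication fails
for computable reductions, and it would be interesting to see where it
begins to fail here.

\end{document}
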